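\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\re}{Re}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Claim}[Lem]{Claim}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Cor}[Lem]{Corollary}

\title{Global convergence and delay thresholds for cluster periodic orbits of degrade-and-fire oscillators with common activator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Mather--Hasty--Tsimring model of degrade-and-fire oscillators, Fernandez and Tanzi proved that a small delay stabilizes a cluster periodic orbit, provided that this orbit is exponentially stable inside its cluster subspace when there is no delay. We show that this hypothesis always holds, as a consequence of a complete description of the dynamics without delay. For every population size and every coupling strength below the degradation rate of the activator, each trajectory converges to a periodic orbit, which is determined by the sizes and the eventual firing order of its clusters. We determine exactly which clusters are unstable without delay, and we give an explicit condition for stability with delay. We also obtain the exact delay at which stability is lost, for the synchronized orbit and for an even number of equi-distributed clusters. For $K$ equi-distributed clusters this delay is of order $K^{-2}$, and only finitely many of these orbits are stable at a given small positive delay. This answers two questions of Fernandez and Tanzi.
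\end{abstract}

\section{Introduction}
Colonies of bacteria that carry a synthetic gene oscillator can synchronize through quorum sensing \cite{DMTH10}. In such circuits, a repressor protein is produced in short bursts and is then slowly degraded, a regime called {\sl degrade-and-fire} (DF) \cite{MBHT09}. When DF oscillators interact through the repressor itself, the dynamics is well understood: there is a sharp clustering transition \cite{FT11}, and every trajectory of a finite population is asymptotically periodic \cite{BF17}.

Mather, Hasty and Tsimring \cite{MHT14} introduced a model in which the interaction is carried instead by a common activator, which acts with a delay $\tau$. They found that the delay is important for synchrony. The rigorous study of this model is due to Fernandez and Tanzi \cite{FT24}. Their main result \cite[Theorem 4.4]{FT24} concerns a periodic orbit made of synchronized clusters, which is {\em assumed} to be exponentially stable for $\tau=0$ against perturbations that keep the clusters intact. Under a bound on the coupling strength, they prove that such an orbit is unstable for $\tau=0$ once the cluster sizes are multiplied by a large enough integer $q$, and that its continuation is stable for small $\tau>0$.

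The assumption is verified in \cite{FT24} for the synchronized orbit, and for $2$ to $5$ equi-distributed clusters when the activator degrades fast enough. Fernandez and Tanzi conjecture that the latter result extends to any number of clusters, and they ask whether all equi-distributed orbits can be stable for a common delay. Outside the synchronized subspace, their analysis is local.

This paper removes the assumption and determines the global dynamics for $\tau=0$. The only condition on the coupling strength $\nu$ is the basic one of the model, $\nu<\beta$, where $\beta$ is the degradation rate of the activator. The results are as follows.
\begin{itemize}
\item For $\tau=0$, every trajectory converges to a periodic orbit, which is given by a scalar recursion on the cluster sizes (Theorem \ref{GLOBAL}). Equal clusters always become equi-distributed. Unequal clusters may merge asymptotically.
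\item Every periodic orbit for $\tau=0$ is exponentially stable in its cluster subspace. It is unstable as soon as two oscillators are synchronized, and it is stabilized by a small delay (Theorem \ref{DELAY}). We obtain the optimal bound on $q$ and an explicit sufficient condition on $\tau$.
\item Stability is lost again when the delay grows. We locate the loss exactly for the synchronized orbit and for an even number of equi-distributed clusters, and asymptotically for an odd number. The question of a common delay has a negative answer (Theorem \ref{EQUI}).
\end{itemize}

The main tool is a Lyapunov function. One part of it is a relative entropy of the intervals between firings. This is modelled on Volterra's function for Lotka--Volterra systems, and the notion of saturation is borrowed from the same theory \cite{G77,HS98}. The entropy would suffice if all firings had the same amplitude. To control the variations of the amplitude, we add to it a variance of the firing times. The local analysis uses firing-to-firing maps, as in \cite{FT11,FT24} and in the study of splay states of pulse-coupled neurons \cite{OPT12}.

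Section \ref{S-MODEL} presents the model and rewrites it in terms of firing times. Section \ref{S-GLOBAL} deals with the global dynamics for $\tau=0$, and Section \ref{S-DELAY} with the dependence of stability on the delay. The limit of many clusters at fixed delay is treated in the Appendix.

\section{The model and its elementary properties}\label{S-MODEL}
\subsection{Equations of the dynamics}
The state of a population of $N$ oscillators consists of the repressor concentrations $\mathbf x\in(\R^+)^N$ and of the activator concentration $A\in\R^+$. It evolves according to
\begin{equation}\label{MODEL}
\left\{\begin{array}{lcl}
\dot x_i(t)=-1&\text{if}&x_i(t)>0,\\
x_i(t^+)=R+\nu A(t-\tau)&\text{if}&x_i(t)=0,
\end{array}\right.
\qquad \dot A=m-\beta A,\qquad m=\frac1N\sum_{i=1}^Nx_i,
\end{equation}
where $R>0$, $0<\nu<\beta$ and $\tau\ge0$. The resets are called {\bf firings}. Each non-negative datum $(\mathbf x,A|_{[-\tau,0]})$ generates a unique non-negative trajectory, with $\mathbf x$ left continuous and $A$ continuous, in which every oscillator fires infinitely often \cite[Section 2]{FT24}. We do not need the stronger condition $\nu<\beta/(1+\beta R)$ of \cite{FT24}.

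The change of variables $(t,\mathbf x,A)\mapsto(\beta t,\beta\mathbf x,\beta^2A)$ replaces $(R,\nu,\tau,\beta)$ by $(\beta R,\nu/\beta,\beta\tau,1)$. From now on, we therefore assume
\[
\beta=1\quad\text{and}\quad 0<\nu<1 .
\]
It is convenient to work with
\[
u=1+m-A=1+\dot A .
\]
This variable satisfies $\dot u=-u$ between firings, and has the same positive jumps as $m$. We shall also use the following functions of $g>0$:
\[
\sa(g)=\frac g{1-e^{-g}},\qquad \sbb(g)=\frac g{e^g-1},\qquad \sff(g)=-\log\sbb(g)=\log\int_0^1e^{gs}ds .
\]
We have $\sa-\sbb=g$, $\sbb=e^{-g}\sa$, $\sa(0^+)=\sbb(0^+)=1$ and $0<\sff'<1$. Since $\sa+\sbb=g\coth(g/2)$ has positive derivative, we also have
\begin{equation}\label{SLOPES}
0<-\sbb'<\sa' .
\end{equation}

\subsection{Order of the firings in absence of delay}
A state $(\mathbf x,A)$ is called {\bf admissible} if
\[
\max_ix_i<R+\nu A\quad\text{and}\quad 1+\nu(m-A)>0 .
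\]
For $\tau=0$, the states on which the return map is considered in \cite{FT24} are admissible.

\begin{Claim}\label{ORDER}
Let $\tau=0$. Every trajectory reaches an admissible state. From then on it remains admissible, distinct repressor concentrations remain distinct, and the oscillators fire in a fixed cyclic order.
\end{Claim}
\begin{proof}
An oscillator that fires at time $t$ fires next at time $\varphi(t)=t+R+\nu A(t)$, and $\dot\varphi=1-\nu+\nu u$. Admissibility at time $t$ means that $\dot\varphi(t)>0$ and that $t+x_i(t)<\varphi(t)$ for all $i$. The first inequality persists, because $u$ moves towards $0$ between firings and jumps upwards. So $\varphi$ is increasing from then on. Each oscillator that fires is thus scheduled after all those that are waiting, which gives the second assertion.

In any trajectory, $e^tu(t)$ is non-decreasing and has infinitely many jumps of size at least $R/N$. Hence $u>0$ after some time. The state is admissible once every oscillator has fired after that time.
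\end{proof}

\subsection{Relations between the firing times}
Oscillators with equal repressor concentrations form a {\bf cluster}. Consider a trajectory with $K$ clusters that fire in cyclic order, at times $t_0<t_1<\cdots$. Let $n_j$ be the size of the cluster that fires at $t_j$, and let $w_j=n_j/N$. The $K$-periodic sequence $(n_j)$, taken up to a shift, is the {\bf cluster distribution}. Note that it records the firing order. The states with a given distribution form a {\bf cluster subspace}. We set
\[
g_j=t_{j+1}-t_j,\quad T_j=t_{j+K}-t_j,\quad b_j=u(t_j^-),\quad a_j=u(t_j^+),\quad m_j=m(t_j^-)=\sum_{i=j}^{j+K-1}w_i(t_i-t_j).
\]
The $g_j$ are called {\bf gaps}. Since $T_j$ is the reset value at time $t_j$, we have
\begin{equation}\label{REC}
a_j=b_j+w_jT_j,\qquad b_{j+1}=a_je^{-g_j},\qquad m_{j+1}=m_j+w_jT_j-g_j .
\end{equation}
As long as $\tau$ is smaller than the gaps, the reset rule reads
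\begin{equation}\label{RESET}
T_j=R+\nu\left(1+m_j+\tau-e^\tau b_j\right).
\end{equation}
Using $g_{j+K}-g_j=T_{j+1}-T_j$, we then get
\begin{equation}\label{GAP}
g_{j+K}=(1-\nu)g_j+\nu\left(e^\tau b_j+w_jT_j-e^\tau b_{j+1}\right).
\end{equation}

To compare two sequences of firing times, we consider their difference $(\theta_j)$ and set
\begin{equation}\label{VARDEF}
\eta_j=\theta_{j+K}-\theta_j,\qquad M_j=\sum_{i=j}^{j+K-1}w_i\theta_i,\qquad S_j=\sum_{i=j}^{j+K-1}w_i(\theta_i-M_j)^2 .
\end{equation}
If $y_j$ is the difference of the values of $e^\tau b_j$, then \eqref{RESET} gives
\begin{equation}\label{LINRESET}
\eta_j=\nu(M_j-\theta_j-y_j).
\end{equation}

\begin{Claim}\label{VAR}
Relation \eqref{LINRESET} implies
\[
S_{j+1}-S_j=y_j^2-(y_j+w_j\eta_j)^2-\left(\frac2\nu-1\right)w_j\eta_j^2 .
\]
\end{Claim}
\begin{proof}
We have $S_j=\sum_iw_i\theta_i^2-M_j^2$ and $M_{j+1}=M_j+w_j\eta_j$. Hence
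$S_{j+1}-S_j=2w_j\eta_j(\theta_j-M_j)+w_j(1-w_j)\eta_j^2$. It remains to substitute $\theta_j-M_j=-y_j-\eta_j/\nu$.
\end{proof}

\subsection{Return map near a periodic orbit}
A periodic orbit is {\bf locked} if every oscillator fires once per period, that is, if it is a fixed point of the return map. Its stability is that of this fixed point, in the usual sense.\footnote{In particular, exponential stability of a fixed point of a smooth map means that its multipliers lie in the open unit disk, so that the map is a local contraction for a suitable norm. This is the property checked in \cite[Lemma 4.5]{FT24}.} Unless a restriction is mentioned, all small perturbations of the datum are allowed, including those that split several clusters.

\begin{Claim}\label{RETURN}
Consider a locked orbit with $0\le\tau<\min_jg_j$.

\noindent
(i) In the cluster subspace, the return map is locally analytic in the state and in $\tau$, and depends on the cluster sizes only through the $w_j$. The gaps $(g_0,\dots,g_{K-1})$ are local coordinates.

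\noindent
(ii) If $\tau>0$, the return map is analytic in a full neighbourhood of the fixed point. Its multipliers are those in the cluster subspace, together with the numbers $1-\nu+\nu e^\tau b_k$, $0\le k<K$, with multiplicities $n_k-1$.
\end{Claim}
\begin{proof}
Choose the origin of time in $(t_{-1},t_0-\tau)$, and take as section the hyperplane on which $m$ has its value at that time. For a datum $(\mathbf x,A)$ in the section and near the orbit, oscillator $i$ fires at time $x_i>\tau$ and is reset to $X_i=R+\nu A(x_i-\tau)$, where
\[
A(t)=1+m-t-(1+m-A)e^{-t}+\frac1N\sum_{l\,:\,x_l<t}X_l\left(1-e^{x_l-t}\right).
\]
The return time is $\bar X=\frac1N\sum_lX_l$, and the image of $(\mathbf x,A)$ is $((x_i+X_i-\bar X)_i,A(\bar X))$. For $t=x_i-\tau$, the sum runs over the clusters that precede that of $i$. This is true in the cluster subspace, and in a full neighbourhood if $\tau>0$. Analyticity follows. In the cluster subspace, $g_0,\dots,g_{K-2}$ determine $\mathbf x$, and $T_0$ is then an increasing affine function of $A$. This gives (i).

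A perturbation of the $x_i$ in cluster $k$ with zero sum does not change $m$. To first order, it does not change $\bar X$, nor $A(t)$ for $t\neq t_k$. It is therefore multiplied by $1+\nu\dot A(t_k-\tau)=1-\nu+\nu e^\tau b_k$. These perturbations span a complement of the cluster subspace, which gives (ii).
\end{proof}

\section{Global analysis of the dynamics in absence of delay}\label{S-GLOBAL}
In this section $\tau=0$. On a locked orbit, \eqref{GAP} gives $a_j-b_{j+1}=g_j$. By \eqref{REC}, this means that $a_j=\sa(g_j)>1$ and $b_{j+1}=\sbb(g_j)$. A small cluster may be unable to raise $u$ above $1$, and then no such gap can follow its firing. To allow for this, we define $\psi:(0,\infty)\to(0,1]$ by
\[
\psi(a)=a\ \text{ for }a\le1,\qquad \psi(\sa(g))=\sbb(g)\ \text{ for }g>0 .
\]
Fix a cluster distribution. Suppose that $T^*>0$ and two positive $K$-periodic sequences satisfy
\begin{equation}\label{SAT}
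a_j^*=b_j^*+w_jT^*,\qquad b_{j+1}^*=\psi(a_j^*).
\end{equation}
The numbers $g_j^*=a_j^*-b_{j+1}^*$ are non-negative, and any $K$ consecutive ones add up to $T^*$. They define times $t_j^*$, up to translation, and numbers $m_j^*$. The relations \eqref{REC} hold for these quantities, and they show that $A^*=1+m_j^*-b_j^*$ does not depend on $j$.

\begin{Def}
A solution of \eqref{SAT} is a {\bf saturated cycle} if $T^*=R+\nu A^*$.
\end{Def}

Thus a saturated cycle is a locked orbit in which consecutive clusters may fire together, subject to the condition that $a_j^*\le1$ whenever $g_j^*=0$. Every locked orbit is a saturated cycle of its own cluster distribution.

\begin{Thm}\label{GLOBAL}
Let $\tau=0$. Every cluster distribution has a unique saturated cycle. For every admissible trajectory with this distribution,
\[
g_j-g_j^*\to0\quad\text{and}\quad A(t_j)\to A^*\qquad\text{as }j\to\infty .
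\]
The cycle is Lyapunov stable among these trajectories. The convergence is exponential if and only if $a_j^*\ne1$ for all $j$. In particular, it is exponential when all the $g_j^*$ are positive.
\end{Thm}

Together with Claim \ref{ORDER}, this shows that {\em every} trajectory converges to a locked orbit, and that all periodic orbits are locked. Here are three special cases.
\begin{itemize}
\item If the clusters have equal sizes, uniqueness forces $g_j^*=T^*/K$. An orbit with equal clusters and equal gaps is called {\bf equi-distributed}, or a {\bf splay orbit} when $K=N$. These orbits therefore attract all admissible states of their cluster subspaces, for every $K$ and all parameters. This contains the conjecture stated after \cite[Lemma 4.5]{FT24}. In particular, every admissible state with pairwise distinct $x_i$ is attracted by a splay orbit.
\item If $R\min_jw_j\ge1$, then $a_j^*>1$ for all $j$ and no clusters merge. For $R\ge N$, every cluster distribution thus carries a periodic orbit.
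\item Let $T_s$ be the period of the synchronized orbit. Two clusters merge asymptotically if and only if $\min(w_0,w_1)\,T_s\le1-\sbb(T_s)$. In that case, their distribution carries no periodic orbit.
\end{itemize}
The theorem is proved in the next three subsections.

\subsection{Existence of a saturated cycle}
Fix $T^*>0$. The composition of the maps $b\mapsto\psi(b+w_jT^*)$, $0\le j<K$, sends $[0,1]$ continuously into $(0,1]$. So \eqref{SAT} has a periodic solution. Its gaps add up to $T^*$, hence $a_k^*>1$ for some $k$. By \eqref{SLOPES}, $\psi$ is $1$-Lipschitz, and $|\psi(a)-\psi(a')|<|a-a'|$ when $a>1$ and $a'\ne a$. The solution is therefore unique, and by compactness it depends continuously on $T^*$.

We have $A^*\ge0$ because $b_j^*\le1$. Moreover,
\[
A^*=1+m_k^*+w_kT^*-a_k^*<m_k^*+w_kT^*=\sum_{i=k+1}^{k+K}w_i(t_i^*-t_k^*)\le T^* .
\]
The continuous function $T^*\mapsto T^*-\nu A^*$ thus lies between $(1-\nu)T^*$ and $T^*$, and it takes the value $R$. We fix one of the resulting saturated cycles. Uniqueness will follow from convergence.

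\subsection{A Lyapunov function}
For $x>0$ and $x^*\ge0$, let
\[
\Psi(x,x^*)=x-x^*-x^*\log\frac x{x^*}=\int_{x^*}^x\frac{s-x^*}s\,ds\ \ge0,
\]
with $\Psi(x,0)=x$. Given an admissible trajectory, we use the notation \eqref{VARDEF} with $\theta_j=t_j-t_j^*$. Then $\eta_j=T_j-T^*$, and \eqref{LINRESET} holds with $y_j=b_j-b_j^*$. Define
\[
V_j=\frac1\nu\sum_{i=j}^{j+K-1}\Psi(g_i,g_i^*)+\Psi(b_j,b_j^*)+\frac\kappa2S_j,\qquad\text{where }\kappa=\frac1{1+R}.
\]
The function $\ell(g)=-\log\sa(g)=\log\int_0^1e^{-gs}ds$ satisfies $\ell''>0$, by the Cauchy--Schwarz inequality, and $g\ell'(g)=\sbb(g)-1$. We set
\[
D_j=\left\{\begin{array}{lcl}
g_j^*\left(\ell(g_j)-\ell(g_j^*)-\ell'(g_j^*)(g_j-g_j^*)\right)&\text{if}&g_j^*>0,\\[2pt]
(1-a_j^*)\,g_j&\text{if}&g_j^*=0 .
\end{array}\right.
\]
This is non-negative, by convexity in the first case and by saturation in the second.

\begin{Pro}\label{LYAP}
Along every admissible trajectory,
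\[
V_{j+1}-V_j\le-D_j-\frac{\kappa(1-\nu)}{2\nu}\,w_j\eta_j^2 .
\]
\end{Pro}
\begin{proof}
Write $V_{j+1}-V_j=I+J$, where
\begin{align*}
I&=\frac1\nu\left(\Psi(g_{j+K},g_j^*)-\Psi(g_j,g_j^*)\right)+\Psi(b_{j+1},b_{j+1}^*)-\Psi(a_j,a_j^*),\\
J&=\Psi(a_j,a_j^*)-\Psi(b_j,b_j^*)+\frac\kappa2(S_{j+1}-S_j).
\end{align*}

\noindent
{\sl Contribution of the gap.} We show that $I\le-D_j$. Abbreviate $g=g_j$, $a=a_j$, $b=b_{j+1}$, and likewise for the starred quantities. By \eqref{GAP}, $g_{j+K}=g+\nu(a-b-g)$. If $g^*=0$, then $a^*=b^*$ and
\[
I=(a-b-g)+(b-a+a^*g)=-D_j .
\]
If $g^*>0$, let $L=(a-b)/g=ae^{\ell(g)}$. Concavity of the logarithm gives
\[
\frac1\nu\left(\Psi(g_{j+K},g^*)-\Psi(g,g^*)\right)=a-b-g-\frac{g^*}\nu\log(1-\nu+\nu L)\le a-b-g-g^*\log L .
\]
Since $a^*-b^*=g^*$ and $\log(b/b^*)=\log(a/a^*)-(g-g^*)$, we have
\[
\Psi(b,b^*)-\Psi(a,a^*)=b-a+g^*+g^*\log\frac a{a^*}+b^*(g-g^*).
\]
Now $a^*=\sa(g^*)$, so that $\log L=\log(a/a^*)+\ell(g)-\ell(g^*)$. When the last two displays are added, $a$ and $b$ disappear:
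\[
I\le(b^*-1)(g-g^*)-g^*\left(\ell(g)-\ell(g^*)\right)=-D_j .
\]

\noindent
{\sl Contribution of the firing.} Abbreviate $T=T_j$ and $\eta=\eta_j$. For $s\in[0,w_j]$, let
\[
v=b_j+sT,\qquad v^*=b_j^*+sT^*,\qquad \xi=1-\frac{v^*}v,\qquad h=1-\kappa v .
\]
We have $\frac d{ds}\Psi(v,v^*)=T\xi+T^*\log(1-\xi)$ and $\frac d{ds}(v-v^*)^2=2\eta v\xi$. Claim \ref{VAR} then gives
\[
J=\int_0^{w_j}G\,ds-\kappa\left(\frac1\nu-\frac12\right)w_j\eta^2,\qquad G=h\eta\xi+T^*\left(\xi+\log(1-\xi)\right).
\]
It remains to prove that $G\le\kappa\eta^2/(2\nu)$.

Since $m_j\ge0$ and $m_j+w_jT\le T=R+\nu A(t_j)$, we have
\[
1-A(t_j)\le b_j\le v\le a_j\le1+T-A(t_j)\le1+R .
\]
Therefore $0\le h\le1$ and
\[
h=\kappa(1+R-v)\le\kappa(R+A(t_j))\le\kappa T/\nu .
\]
If $\xi>0$, then $v>v^*\ge1-A^*$, and in the same way $h\le\kappa T^*/\nu$.

The second term of $G$ is non-positive, so that $G\le0$ when $\eta\xi\le0$. When $\eta\xi>0$, either $T<T^*$ or $\xi>0$. In both cases, $h\le\kappa\min(T,T^*)/\nu$. The maximum of $T\xi+T^*\log(1-\xi)$ over $\xi<1$ is $\Psi(T,T^*)$. Using $h\le1$, we obtain
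\[
G\le h\left(T\xi+T^*\log(1-\xi)\right)\le h\,\Psi(T,T^*)\le\frac{h\,\eta^2}{2\min(T,T^*)}\le\frac{\kappa\eta^2}{2\nu}.\qedhere
\]
\end{proof}

In the definition of $V_j$ and in Proposition \ref{LYAP}, it is understood that $b_j>0$. As seen in the proof of Claim \ref{ORDER}, this holds for all large $j$. It holds for all $j\geq0$ if $b_0>0$, and so for every datum close to the cycle.

\subsection{Proof of convergence}
The sequence $V_j$ is non-negative and eventually non-increasing. Hence $T_j\to T^*$ and $D_j\to0$. By strict convexity of $\ell$, we get $g_j-g_j^*\to0$ along the indices with $g_j^*>0$. The other gaps are positive, and $\sum_{i=j}^{j+K-1}(g_i-g_i^*)=\eta_j\to0$. So they tend to $0$. Finally, $A(t_j)=(T_j-R)/\nu\to A^*$. The argument applies to any saturated cycle, so there is only one.

The quantities $\theta_i-M_j$ (for $j\le i<j+K$) and $\eta_j$ are linear in $(g_i-g_i^*)_{j\le i<j+K}$. By \eqref{LINRESET}, so is $y_j$. Thus $V_0$ is small when the initial gaps are close to those of the cycle, and $\Psi(g_j,g_j^*)\le\nu V_0$ gives Lyapunov stability.

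Assume that no $a_j^*$ equals $1$. Near the cycle, both $D_j$ and $\Psi(g_j,g_j^*)$ are comparable to $(g_j-g_j^*)^2$ if $g_j^*>0$, and to $g_j$ if $g_j^*=0$. The other terms of $V_j$ are of second order. There is therefore $C>1$ such that, near the cycle,
\begin{equation}\label{EXPO}
V_j\le C\sum_{i=j}^{j+K-1}D_i\le C\,(V_j-V_{j+K}).
\end{equation}
This proves exponential convergence. Conversely, if $a_k^*=1$, then $g_k^*=0$ and the ratio $g_{j+K}/g_j=1-\nu+\nu a_je^{\ell(g_j)}$ tends to $1$ along $j\in k+K\N$. The convergence is then not exponential. This completes the proof of Theorem \ref{GLOBAL}. \hfill$\Box$

\section{Stability analysis of cluster periodic orbits depending on the delay}\label{S-DELAY}
\subsection{An explicit stability criterion}
The criterion of \cite[Lemma 4.2]{FT24} presupposes stability in the cluster subspace. The following one involves only the gaps and the relative cluster sizes.

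\begin{Lem}\label{CRIT}
Consider a locked orbit of period $T$ such that $0\le\tau<\min_jg_j$ and
\begin{equation}\label{CONDSTAB}
w_j\left(e^\tau-1\right)\left(T+\frac\tau2\right)<\sinh g_j-g_j\qquad\text{for all }j .
\end{equation}
Then the orbit is exponentially stable in its cluster subspace. If $\tau>0$, it is exponentially stable with respect to all perturbations.
\end{Lem}

Condition \eqref{CONDSTAB} always holds for $\tau=0$. It is close to optimal: by Theorem \ref{EQUI} below, for an even number of equi-distributed clusters, the exact boundary is obtained by replacing $T+\tau/2$ with $T$.

\begin{proof}
Fix $j$ and abbreviate $g=g_j$, $w=w_j$, $E=e^{-g}$ and $c=e^\tau b_{j+1}$. On the orbit, \eqref{GAP} gives $e^\tau b_j=c+g-wT$, and \eqref{REC} gives $e^gc=e^\tau b_j+e^\tau wT$. Hence
\begin{equation}\label{CVALUE}
c=\frac{g+(e^\tau-1)wT}{e^g-1}>E,\qquad 1+E-2c=2\,\frac{\sinh g-g-(e^\tau-1)wT}{e^g-1}>\frac{w\tau(e^\tau-1)}{e^g-1},
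\end{equation}
where the last inequality is \eqref{CONDSTAB}. In particular $c<1$, so the additional multipliers in Claim \ref{RETURN}(ii) lie in $(0,1)$. It remains to treat the cluster subspace.

Let $\theta_j$, $\gamma_j$ and $y_j$ be the first order variations of $t_j$, $g_j$ and $e^\tau b_j$. Set $p=y_j+w\eta_j$ and $\varepsilon=E(e^\tau-1)w\eta_j$. The linearization of \eqref{REC} and \eqref{GAP} is
\[
y_{j+1}=Ep-c\gamma_j+\varepsilon,\qquad\gamma_{j+K}=(1-\nu)\gamma_j+\nu d,\qquad\text{where }d=p-y_{j+1}.
\]
Let $\mu=\mu_j=\sqrt{c/(1-E)}$, and consider
\[
W_j=\frac1\nu\sum_{i=j}^{j+K-1}\mu_i^2\gamma_i^2+y_j^2+S_j .
\]
By \eqref{LINRESET}, this is a positive definite quadratic form in $(\gamma_j,\dots,\gamma_{j+K-1})$. Claim \ref{VAR} and the inequality $\gamma_{j+K}^2\le(1-\nu)\gamma_j^2+\nu d^2$ give
\begin{equation}\label{WDEC}
W_{j+1}-W_j\le\left(y_{j+1}^2+\mu^2d^2\right)-\left(p^2+\mu^2\gamma_j^2+w\eta_j^2\right).
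\end{equation}
Moreover,
\[
\begin{pmatrix}-y_{j+1}\\ \mu d\end{pmatrix}=B\begin{pmatrix}p\\ \mu\gamma_j\end{pmatrix}-\varepsilon\begin{pmatrix}1\\ \mu\end{pmatrix},\qquad
B=\begin{pmatrix}-E&\sqrt{c(1-E)}\\ \sqrt{c(1-E)}&c\end{pmatrix}.
\]
The symmetric matrix $B$ has trace $c-E>0$ and determinant $-c$. Its eigenvalues are thus $\rho$ and $-\rho'$, with $0<\rho'<\rho$, and
\[
1+E-2c=\det(\mathrm{Id}-B)=(1-\rho)(1+\rho').
\]
It follows that $\rho<1$ and $1-\rho^2\ge1+E-2c$. By the triangle and Cauchy--Schwarz inequalities,
\[
y_{j+1}^2+\mu^2d^2\le(\rho^2+\delta)\left(p^2+\mu^2\gamma_j^2+w\eta_j^2\right),\qquad\delta=wE^2(e^\tau-1)^2(1+\mu^2).
\]
To bound $\delta$, we use
\[
1+\mu^2\le\frac{3-E}{2(1-E)},\qquad E(e^\tau-1)\le\frac\tau g(1-E),\qquad(1-E)(3-E)\le2g .
\]
These follow respectively from $2c<1+E$, from convexity of the exponential, and by differentiation in $g$. They yield $\delta\le w\tau(e^\tau-1)/(e^g-1)$, so that $\rho^2+\delta<1$ by \eqref{CVALUE}.

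The right hand side of \eqref{WDEC} is therefore at most a negative constant times $\gamma_j^2$. Summing over $0\le j<K$, we see that the linearized return map is a strict contraction for the norm $\sqrt{W_0}$.
\end{proof}

\subsection{Delay-dependent stability of every periodic orbit}
We can now state the unconditional form of \cite[Theorem 4.4]{FT24}.

\begin{Thm}\label{DELAY}
Consider any periodic orbit for $\tau=0$, with $K$ clusters and minimal period $T$. It is locked, and it is the only periodic orbit with its cluster distribution. It is exponentially stable in its cluster subspace, of which it attracts all admissible states. In addition, the following holds.

\noindent
(i) For $\tau=0$, the orbit is unstable with respect to perturbations that split cluster $k$ if and only if
\[
\dot A(t_k^+)>\frac TN .
\]
Otherwise, it is asymptotically stable with respect to them. If $K<N$, the inequality holds for at least one cluster. The splay orbits are thus the only stable periodic orbits.

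\noindent
(ii) There exists $\tau_0>0$, which depends on the cluster sizes only through the $w_j$, such that the orbit has a continuation for $\tau\in(0,\tau_0)$ that is exponentially stable with respect to all perturbations. The continuation remains so as long as $\tau<\min_jg_j$ and \eqref{CONDSTAB} hold.
\end{Thm}

That the inequality in (i) implies instability is \cite[Lemma 4.3]{FT24}. With the converse, we obtain the optimal bound in \cite[Theorem 4.4(i)]{FT24}: after the sizes are multiplied by $q$, all clusters are unstable if and only if $q>T/(N\min_k\dot A(t_k^+))$.

\begin{proof}
The preliminary assertions follow from Claim \ref{ORDER}, Theorem \ref{GLOBAL} and Lemma \ref{CRIT}.

(i) A splitting of cluster $k$ into groups defines a finer cluster distribution. We regard the orbit as having this distribution, with zero gaps between the groups. The values of $a$ at these gaps have the form $b_k+iT/N$ with $1\le i\le n_k-1$. The largest possible one is
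\[
a_k-\frac TN=1+\dot A(t_k^+)-\frac TN .
\]
If this is at most $1$, the orbit is the saturated cycle of each of the finitely many finer distributions. Nearby states are admissible, so Theorem \ref{GLOBAL} gives asymptotic stability. If it exceeds $1$, then $n_k\ge2$, since $b_k<1$. Let one oscillator of the cluster lag behind the others by an arbitrarily small amount. The orbit is not saturated for this distribution. The gaps of the perturbed trajectory therefore converge to a different limit, which does not depend on the lag. Hence the orbit is unstable.

Now suppose that $n_j\ge2$ for some $j$, and let $g_k$ be a largest gap. By \eqref{SLOPES},
\[
\frac{2T}N\le w_jT=(\sa(g_j)-1)+(1-\sbb(g_{j-1}))<2(\sa(g_k)-1)=2\dot A(t_k^+).
\]

(ii) For $\tau=0$, the multipliers in the cluster subspace lie in the open unit disk. Claim \ref{RETURN}(i) and the Implicit Function Theorem provide the continuation. The hypotheses of Lemma \ref{CRIT} hold for $\tau=0$, hence for small $\tau$.
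\end{proof}

Although a small delay makes all these orbits stable, it does not change the fate of typical admissible data.

\begin{Cor}\label{BASIN}
Let $\mathcal C$ be a compact set of admissible states whose repressor concentrations are positive and pairwise distinct. For all sufficiently small $\tau$, every trajectory issued from $\mathcal C$ converges to the continuation of a splay orbit.
\end{Cor}
\begin{proof}
By Claim \ref{RETURN} and Lemma \ref{CRIT}, each splay orbit has an open neighbourhood in its section that is attracted by its continuation for all small $\tau$. For $\tau=0$, a trajectory issued from $\mathcal C$ enters one of these neighbourhoods after finitely many firings, which occur at distinct times. This persists under small changes of the datum and of $\tau$. We conclude by compactness.
\end{proof}

\subsection{Delay thresholds for the equi-distributed orbits}
By \eqref{REC} and \eqref{RESET}, the equi-distributed orbits with $K$ clusters and gap $g>\tau$ correspond to the solutions of $F_K(g,\tau)=R$, where
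\[
F_K(g,\tau)=\left(K-\nu\frac{K-1}2\right)g-\nu\left(1+\tau-e^\tau\sbb(g)\right).
\]
The case $K=1$ is the synchronized orbit. Set $f_1^-=f_1^+=\sff$ and, for $K\ge2$,
\[
f_K^-(g)=\log\frac{\sinh g}g,\qquad f_K^+(g)=f_K^-(g)+\log\left(1+\epsilon_K\tanh^2\frac g2\right),
\]
where $\epsilon_K=0$ for $K$ even and $\epsilon_K=3/K^2$ for $K$ odd.

\begin{Thm}\label{EQUI}
Consider equi-distributed orbits with $K$ clusters, in a population of size $N\ge2$ divisible by $K$.

\noindent
(i) An orbit with gap $g>\tau>0$ is exponentially stable if $\tau<f_K^-(g)$, and unstable if $\tau>f_K^+(g)$.

\noindent
(ii) The equation $F_K(g,f_K^\pm(g))=R$ has a unique solution $g_K^\pm$. Let $\tau_K^\pm=f_K^\pm(g_K^\pm)$. The orbit for $\tau=0$ continues to an exponentially stable equi-distributed orbit for all $\tau\in(0,\tau_K^-)$. For $\tau>\tau_K^+$, every orbit with $g>\tau$ is unstable. We have $\tau_K^-=\tau_K^+$ if $K=1$ or $K$ is even, and
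\[
\tau_K^\pm\sim\frac{2R^2}{3(2-\nu)^2K^2}\qquad\text{as }K\to\infty .
\]
(iii) For every $\tau\in(0,R)$, there exists $K_\tau$ such that all equi-distributed orbits with more than $K_\tau$ clusters are unstable.
\end{Thm}

Item (iii) makes no assumption on the gap. It answers the question raised after \cite[Corollary 4.6]{FT24}. For the synchronized orbit, the threshold $\tau_1=\tau_1^\pm$ is the unique solution of
\[
e^{\tau}=\frac{e^{R+\nu\tau}-1}{R+\nu\tau}.
\]
This is the optimal bound on the delay in \cite[Proposition 3.1(ii)]{FT24}. For the parameters $R=2$, $\nu=0.2$ of \cite[Figure 1]{FT24}, one finds $\tau_1\approx1.34$. Synchrony is then unstable at $\tau=1.5$, although all the standing conditions of that paper on the parameters hold.

\paragraph{Linearization.} We allow here any $\tau>0$, as this is needed for (iii). Consider an equi-distributed orbit with gap $g$ and period $T=Kg$. Write $\tau=ng+\sigma$ with $n$ an integer and $0\le\sigma<g$, and let $E=e^{-g}$ and $c=e^\sigma\sbb(g)$. For a nearby trajectory in the cluster subspace, let $\sigma_j=\tau-t_j+t_{j-n}$. Then
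\begin{equation}\label{EXACT}
A(t_j-\tau)=1+m_{j-n}+\sigma_j-e^{\sigma_j}b_{j-n}+\frac{T_{j-n}}K\max\left(0,1-e^{\sigma_j}\right).
\end{equation}
The last term is present only when $\sigma=0$.

On the orbit, this gives $T=R+\nu\left(\frac{T-g}2+1+\sigma-c\right)$. The quantity $1+\sigma-c$ is concave in $\sigma$, equals $1-\sbb(g)$ at $\sigma=0$ and at $\sigma=g$, and has maximum $\sff(g)$. It thus lies in $[0,g]$, so that uniformly in $\tau$,
\begin{equation}\label{PERIOD}
T\to T_\infty=\frac{2R}{2-\nu}\qquad\text{as }K\to\infty .
\end{equation}

Let $\theta_j=t_j-jg$ and $y_j=e^\sigma b_j-c$. From \eqref{EXACT} and \eqref{REC},
\begin{equation}\label{LIN}
\begin{aligned}
\eta_j/\nu&=M_{j-n}-(1-c)\theta_j-c\,\theta_{j-n}-y_{j-n}+r_j,\\
y_{j+1}&=Ey_j+\frac{c(1-E)}T\eta_j-c(\theta_{j+1}-\theta_j)+r_j',
\end{aligned}
\end{equation}
where $r_j$ and $r_j'$ collect the higher order terms and the last term of \eqref{EXACT}. Taking $\theta_j=\zeta^j$ in the linear part and eliminating $y_j$, we obtain the characteristic function
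\begin{equation}\label{CHAR}
\chi_K(\zeta)=\frac{z-1}\nu+1-c-\zeta^{-n}\left[\frac{z-1}{K(\zeta-1)}-\frac{c(1-E)}{\zeta-E}\left(1+\frac{z-1}T\right)\right],\qquad z=\zeta^K .
\end{equation}

\paragraph{Proof of item {\sl (i)} in Theorem \ref{EQUI}.} Here $n=0$ and $\sigma=\tau>0$. The linear recursion on $(\theta_j,\dots,\theta_{j+K-1},y_j)$ has characteristic polynomial $\nu(\zeta-E)\chi_K(\zeta)$, and time translations account for a factor $\zeta-1$. The multipliers in the cluster subspace are therefore the $K$th powers of the roots of
\[
P(\zeta)=\frac{\zeta-E}{\zeta-1}\chi_K(\zeta).
\]
This polynomial has degree $K$ and leading coefficient $1/\nu$. Introduce
\[
s=\frac{\zeta+1}{\zeta-1},\qquad\Lambda=\frac12\,\frac{z+1}{z-1}-\frac s{2K}=\frac1{2K}\sum_{\omega^K=1,\ \omega\ne1}\frac{\zeta+\omega}{\zeta-\omega},
\]
and $\lambda=\sff'(g)=\frac1{1-E}-\frac1g\in(0,1)$. Substituting $\frac1{z-1}=\frac1{K(\zeta-1)}+\Lambda-\frac{K-1}{2K}$, we get
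\[
\frac{\zeta-1}{z-1}P(\zeta)=\frac{\zeta-E}\nu-\frac{c\lambda(1-E)}K+\left((1-c)\zeta+c-E\right)\left(\Lambda-\frac{K-1}{2K}\right).
\]
In terms of $s$, this reads
\begin{equation}\label{PFORM}
P(\zeta)=\frac{z-1}2\left[e_0+e_1s+(d_0+d_1s)\Lambda\right],
\end{equation}
where $d_0=1+E-2c$, $d_1=1-E$ and
\[
e_0=\frac{1+E}\nu+\frac{c\lambda}Kd_1-\frac{K-1}{2K}d_0,\qquad e_1=d_1\left(\frac1\nu-\frac{c\lambda}K-\frac{K-1}{2K}\right).
\]
We always have $e_0>0$, and $e_1>0$ when $c<1$. Note that $c=e^{\tau-\sff(g)}$ and that $2c/(1+E)=e^\tau g/\sinh g$.
\medskip

\noindent
{\sl The case $K=1$.} If $c>1$, Claim \ref{RETURN}(ii) provides a multiplier larger than $1$. If $c<1$, that multiplier lies in $(0,1)$. Since $\Lambda=0$, the root of $P$ then satisfies $s=-e_0/e_1<0$, hence $|\zeta|<1$.
\medskip

\noindent
{\sl Stability for $K\ge2$.} If $\tau<f_K^-(g)$, then $d_0>0$ and $c<1$. The four coefficients in \eqref{PFORM} are then positive. Let $|\zeta|\ge1$ with $z\ne1$. We have $\re s\ge0$, $\re\Lambda\ge0$ and $\re\frac{e_0+e_1s}{d_0+d_1s}>0$, so that $P(\zeta)\neq0$. Moreover $P(1)=Ke_1\ne0$, and $P=(d_0+d_1s)/2\ne0$ at the other $K$th roots of unity. With Claim \ref{RETURN}(ii), all multipliers lie in the open unit disk.
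\medskip

\noindent
{\sl Instability for $K$ even.} If $\tau>f_K^+(g)$, then $P(-1)=d_0/2<0$. As $P(\zeta)\to+\infty$ when $\zeta\to-\infty$, there is a real root below $-1$.
\medskip

\noindent
{\sl Instability for $K\ge3$ odd.} The condition $\tau>f_K^+(g)$ means that
\begin{equation}\label{ODD}
d_1^2+\frac{K^2}3(1+E)d_0<0 .
\end{equation}
In particular $d_0<0$. Near $s=0$, we have $\frac{z+1}{z-1}=\tanh(K\operatorname{artanh}s)$. Hence $\Lambda=\alpha\left(s-\frac{K^2}3s^3\right)+O(s^5)$, with $\alpha=\frac{K^2-1}{2K}$. By \eqref{PFORM}, the polynomial $\sum_ip_is^i=(s-1)^KP\left(\frac{s+1}{s-1}\right)$ equals
\[
\frac{(s+1)^K-(s-1)^K}2\left[e_0+(e_1+\alpha d_0)s+\alpha d_1s^2-\frac{K^2}3\alpha d_0s^3+O(s^4)\right].
\]
The first factor is even and equals $1$ at $s=0$. Therefore $p_0=e_0>0$ and
\[
p_1p_2-p_0p_3=\alpha\left[(e_1+\alpha d_0)d_1+\frac{K^2}3e_0d_0\right].
\]
Since $e_1\le d_1/\nu$ and $e_0\ge(1+E)/\nu$, this is negative by \eqref{ODD}. If all roots of $P$ were in the closed unit disk, those of $\sum_ip_is^{K-i}$ would be in the closed left half-plane. The Routh--Hurwitz inequalities would then give $p_1p_2-p_0p_3\ge0$. So $P$ has a root outside the closed unit disk. \hfill$\Box$

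\paragraph{Proof of item {\sl (ii)} in Theorem \ref{EQUI}.} Let $f$ be one of the functions $f_K^\pm$. It increases from $0$ to $\infty$, and $f'\le\sff'<1$. For $K\ge2$, this follows from
\[
\sff=f_K^-+\log\left(1+\tanh\frac g2\right)\quad\text{and}\quad\frac{2\epsilon_Kx}{1+\epsilon_Kx^2}\le\frac1{1+x}\ \text{ for }x\in[0,1],
\]
where we used $\epsilon_K\le1/3$. In the region $0\le\tau\le f(g)$, we thus have $c=e^\tau\sbb(g)\le1$ and
\[
\partial_gF_K=K-\nu\frac{K-1}2-\nu c\lambda\ge1-\nu c,\qquad\partial_\tau F_K=-\nu(1-c).
\]
The function $g\mapsto F_K(g,f(g))$ vanishes at $0^+$ and has derivative at least $1-\nu$. It takes the value $R$ exactly once, say at $g_f$.

For fixed $\tau$, the function $F_K(\cdot,\tau)$ increases to $\infty$ on $[f^{-1}(\tau),\infty)$. Its value at the left endpoint is below $R$ if $\tau<f(g_f)$, and above $R$ if $\tau>f(g_f)$. In the first case there is exactly one orbit with $\tau<f(g)$. It depends continuously on $\tau$, and it satisfies $g>\tau$. In the second case, every orbit with $g>\tau$ has $\tau>f(g)$. The assertions on stability now follow from (i). Finally, $Kg_K^\pm\to T_\infty$ by \eqref{PERIOD}, and so $\tau_K^\pm\sim(g_K^\pm)^2/6\sim T_\infty^2/(6K^2)$. \hfill$\Box$
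\medskip

Item (iii) is proved in Appendix \ref{A-LARGE}.

\section{Concluding remarks}
Without delay, the model has no multistability other than the one imposed by the conservation of the clusters and of their order. Each cluster distribution has a single attractor, and oscillators that start from distinct admissible concentrations end up firing at equal intervals. A small delay makes all the periodic orbits stable. For a fixed population, Corollary \ref{BASIN} shows that this effect is local. A given delay also acts as a selection mechanism, since the equi-distributed orbit with $K$ clusters loses its stability at a delay of order $K^{-2}$.

We have not determined the global dynamics for $\tau>0$. For an odd number $K\ge3$ of equi-distributed clusters, the threshold is only enclosed between two asymptotically equivalent bounds, and for unequal clusters we only have the sufficient condition \eqref{CONDSTAB}. It would be interesting to know whether there is a range of delays in which almost every trajectory synchronizes.

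\appendix
\section{Instability of many equi-distributed clusters at fixed delay}\label{A-LARGE}
We prove item (iii) of Theorem \ref{EQUI}. Fix $\tau\in(0,R)$ and consider any sequence of equi-distributed orbits with $K\to\infty$. We have $n<K$ because $\tau<R\le T$. By \eqref{PERIOD}, $g\to0$ and $c\to1$. It follows from \eqref{CHAR} that, locally uniformly in $\re\xi>0$,
\[
\chi_K(e^{\xi g})\to\chi_\infty(\xi)=\frac{e^{\xi T_\infty}-1}\nu+\frac{e^{-\xi\tau}}{1+\xi}\left(1-\frac{e^{\xi T_\infty}-1}{\xi T_\infty}\right).
\]

\noindent
{\sl The function $\chi_\infty$ has a zero with positive real part.} Let $\vartheta=\tau/T_\infty\in(0,1)$, let $\omega=2\pi k/T_\infty$ with $k\in\N$ large, and write $\xi=i\omega+\epsilon/T_\infty$. For $|\epsilon|\le1$, we have $\nu\chi_\infty(\xi)=e^\epsilon-1+O(1/\omega)$. Rouch\'e's theorem gives a zero with $\epsilon=O(1/\omega)$. This zero satisfies
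\[
e^{\vartheta\epsilon}(e^\epsilon-1)=Z+O(\omega^{-3}),\qquad\text{where }Z=-\frac{\nu e^{-2\pi ik\vartheta}}{1+i\omega},
\]
and therefore $\epsilon=Z-(\vartheta+\frac12)Z^2+O(\omega^{-3})$.

If $\vartheta\ne\frac12$, then $\limsup_k\sin(2\pi k\vartheta)>0$, and $\re\epsilon=\nu\sin(2\pi k\vartheta)/\omega+O(\omega^{-2})$ is positive for some large $k$. If $\vartheta=\frac12$ and $k$ is odd and large, then $\re\epsilon=(\nu+\nu^2)/\omega^2+O(\omega^{-3})>0$. In both cases, we obtain a zero $\xi_0$ with $\re\xi_0>0$.
\medskip

\noindent
{\sl Consequences for $\chi_K$.} Choose $\rho\in(0,\frac12\re\xi_0)$ such that $\chi_\infty$ has no zero on the line $\re\xi=\rho$. By Hurwitz's theorem, for large $K$, the function $\chi_K$ has a zero $\zeta_K$ with $|\zeta_K|\ge e^{2\rho g}$. There is also $\delta>0$ such that, for all large $K$,
\begin{equation}\label{LOWER}
|\chi_K(\zeta)|\ge\delta\qquad\text{when }|\zeta|=e^{\rho g}.
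\end{equation}
Indeed, write $\zeta=e^{(\rho+i\omega)g}$ with $|\omega|\le\pi/g$. Both $|\zeta-1|$ and $|\zeta-E|$ are at least $g|\omega|/2$, so the bracket in \eqref{CHAR} is $O(1/|\omega|)$, uniformly in $K$. As $|z-1|\ge e^{\rho T}-1$, this proves \eqref{LOWER} for large $|\omega|$. For bounded $\omega$, it follows from the convergence to $\chi_\infty$.
\medskip

\noindent
{\sl Nonlinear instability.} The return map need not be differentiable when $\sigma=0$, so we argue directly. Fix a large $K$ and suppose that the orbit is stable. Take its datum at time $t_0=0$, and increase $A(-\tau)$ by a small $\varepsilon>0$, leaving the profile unchanged outside a small neighbourhood of $-\tau$. Extend $\theta_j$ and $y_j$ by zero to $j<0$. Then $\theta_j=0$ for $j<K$, and \eqref{LIN} holds for all $j\in\mathbb Z$, with an additional term $\varepsilon$ in the first equation for $j=0$.

By stability, the gaps and the $b_j$ remain uniformly close to their values on the orbit. In particular, $\theta_j=O(j)$ and $y_j$ is bounded. Both sequences have finite norm, where
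\[
\|\theta\|^2=\sum_{j\ge0}|\theta_j|^2e^{-2\rho gj}.
\]
With $o(1)$ referring to $\varepsilon\to0$ at fixed $K$, we have, uniformly in $j$,
\[
|r_j|\le(2g+o(1))\,|\theta_j-\theta_{j-n}|,\qquad|r_j'|\le o(1)\left(|y_j|+|\eta_j|+|\theta_{j+1}-\theta_j|\right).
\]
The term $2g$ accounts for the last term of \eqref{EXACT}. The second equation in \eqref{LIN} gives $\|y\|=O(\|\theta\|)$, and hence $\|r'\|=o(1)\|\theta\|$.

Let $\hat\theta(\zeta)=\sum_j\theta_j\zeta^{-j}$ for $|\zeta|>1$, and similarly for the other sequences. Eliminating $\hat y$ from the transform of \eqref{LIN}, we obtain
\[
\chi_K\hat\theta=\varepsilon+\hat h,\qquad\text{where }\hat h=\hat r-\frac{\zeta^{-n}}{\zeta-E}\,\widehat{r'} .
\]
The sequence $h$ vanishes for $j<0$, and $\|h\|\le5g\|\theta\|$ when $\varepsilon$ is small. Parseval's identity on the circle $|\zeta|=e^{\rho g}$ and \eqref{LOWER} give $\delta\|\theta\|\le\varepsilon+5g\|\theta\|$. For $g\le\delta/10$, this implies $\|h\|\le10g\varepsilon/\delta$. Evaluating at $\zeta_K$ and using the Cauchy--Schwarz inequality, we get
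\[
\varepsilon=|\hat h(\zeta_K)|\le\frac{\|h\|}{\sqrt{1-e^{-2\rho g}}}\le\frac{10\,g}{\delta\sqrt{1-e^{-2\rho g}}}\,\varepsilon .
\]
The factor in front of $\varepsilon$ is $O(\sqrt g)$, which is a contradiction when $K$ is large. \hfill$\Box$

\end{document}
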